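\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\To}{\longrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\BAR}{Bar}

\begin{document}

\title{Strand algebras and full contact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathews identified the homology of the strand algebra with the part of Honda's contact category spanned by basic dividing sets. We obtain such an isomorphism from an exact functor defined on the whole contact category, and prove that this functor is bijective on a larger range of morphism spaces. It is full, or faithful, precisely when the surface is a union of discs. In fact no exact functor to a triangulated category is faithful once the surface contains a non-contractible curve, which settles a problem of Honda and Tian. On an annulus, every tight contact structure still has nonzero image. In negative Euler characteristic, with two possible exceptions, some tight contact structure is killed by every exact functor.
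\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine how far the correspondence between contact structures and strand diagrams extends. The contact category $\Cat(\Sigma,F)$ of a marked surface has dividing sets as objects, and its morphisms are $\Z_2$-linear combinations of tight contact structures on $\Sigma\times[0,1]$. A quadrangulation $Q$ of $\Sigma$ corresponds to an arc diagram $\ZZ$, and singles out finitely many \emph{basic} dividing sets $\Gamma_s$, one for each idempotent $I(s)$ of the strand algebra $\A(\ZZ)$. Mathews \cite{M} proved that the algebra $CA(\Sigma,Q)$ of morphisms between these objects is isomorphic to $H(\A(\ZZ))$.

We treat all dividing sets. Let $\D(\ZZ)$ be the derived category of left differential $\A(\ZZ)$-modules. Call a linear functor from $\Cat(\Sigma,F)$ to a triangulated category \emph{exact} if it takes consecutive morphisms of a bypass triangle to consecutive morphisms of a distinguished triangle. Let $\rho$ be the fractional boundary twist of $\Sigma$ which advances each marked point by one place, in the direction fixed in section \ref{sec:conventions}.

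\begin{thm}
\label{thm:main}
For every quadrangulated surface $(\Sigma,F,Q)$, with arc diagram $\ZZ$, there is an exact functor
\[
\Phi:\Cat(\Sigma,F)\To\D(\ZZ)
\]
with the following properties.
\begin{enumerate}
\item $\Phi(\Gamma_s)\cong\A(\ZZ)I(s)$ for each basic dividing set $\Gamma_s$.
\item Let $Y$ be basic for some quadrangulation $Q'$, and let $X$ be any dividing set meeting each arc of $\rho Q'$ in at most three points. Then the tight contact structures from $X$ to $Y$ map bijectively to a basis of $\Hom(\Phi X,\Phi Y)$.
\end{enumerate}
Statement (ii) becomes false if three is replaced by five, the next possible value.
\end{thm}

A dividing set basic for $Q$ can be drawn to meet each arc of $\rho Q$ three times. So $\Phi$ restricts to an algebra isomorphism $CA(\Sigma,Q)\cong H(\A(\ZZ))$, as in \cite[thm. 1.1]{M}.

One would like (ii) to hold with no hypothesis. For discs, Honda and Tian \cite{HT} constructed a fully faithful exact functor, and they posed the problem of whether the contact category of a general surface embeds in its triangulated envelope. The next theorem answers both questions.

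\begin{thm}
\label{thm:embedding}
For a quadrangulated surface the following are equivalent:
\begin{enumerate}
\item every component of $\Sigma$ is a disc;
\item $\Phi$ is full;
\item $\Phi$ is faithful;
\item some exact functor from $\Cat(\Sigma,F)$ to some triangulated category is faithful.
\end{enumerate}
There is no faithful exact functor for a closed surface of positive genus either, and passing to the universal cover of the contact category does not remove the obstruction.
\end{thm}

The obstruction is a linear relation among three tight contact structures. One might still hope that each individual tight contact structure survives. This holds for annuli, and then fails.

\begin{thm}
\label{thm:vanishing}
Let $(\Sigma,F,Q)$ be a connected quadrangulated surface.
\begin{enumerate}
\item If $\chi(\Sigma)\geq0$, then $\Phi(\xi)\neq0$ for every tight contact structure $\xi$.
\item If $\chi(\Sigma)<0$, and $(\Sigma,F)$ is not a once-punctured torus with two or four marked points, then some tight contact structure is sent to zero by every exact functor.
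\end{enumerate}
\end{thm}

We do not know what happens in the two excluded cases.

Several earlier results lie close to the construction of $\Phi$. The modules are Zarev's \cite{Z09,Z10}, and the bordered bypass triangle is due to Etnyre--Vela-Vick--Zarev \cite{EVZ}. Cooper \cite{C} mapped his \emph{formal} contact category to $\A(\ZZ)$-modules, and $\Phi$ is the geometric counterpart of his functor. Leigon--Salmoiraghi \cite{LS} associated bordered maps to contact structures, noting that stronger statements would need naturality of bordered sutured Floer homology. Min--Varvarezos \cite{MV} related the action of $CA(\Sigma,Q)$ to bordered contact invariants. We construct $\Phi$ without assuming naturality. In its place we prove that certain modules have no nontrivial graded automorphisms, an idea taken from Hendricks--Lipshitz \cite{HL}. The proof of theorem \ref{thm:main}(ii) uses Mathews's theorem as a dimension count. We do not identify $\Phi(\xi)$ with the contact invariant of $\xi$, nor do we check that our isomorphism on basic objects is the same map as his.

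Section \ref{sec:contact} collects the contact geometry we need. Section \ref{sec:algebra} recalls Zarev's bimodules and proves the rigidity results. We build $\Phi$ in section \ref{sec:functor} and compute it on morphisms in section \ref{sec:range}. Theorems \ref{thm:embedding} and \ref{thm:vanishing} are proved in sections \ref{sec:embedding} and \ref{sec:vanishing}.

\section{Contact categories and bypasses}
\label{sec:contact}

\subsection{Marked surfaces and dividing sets}
\label{sec:conventions}

Our terminology follows \cite[sec. 2]{M}. A \emph{marked surface} $(\Sigma,F)$ is compact and oriented, has no closed components, and carries a nonempty set of points of alternating sign on each boundary circle. Each arc of $\partial\Sigma\setminus F$ contains one \emph{vertex}, and the vertices also alternate in sign. A \emph{decomposing arc} joins vertices of opposite sign, so it meets any transverse dividing set an odd number of times. A \emph{quadrangulation} is a set of decomposing arcs cutting $\Sigma$ into \emph{squares}, i.e. discs with four marked points. We assume that no component is a disc with two marked points; then quadrangulations exist.

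A dividing set is \emph{tight} if it has no contractible closed curve, and \emph{overtwisted} otherwise. It is \emph{basic} if it restricts to one of the two tight dividing sets on each square. It is \emph{nonconfining} if every complementary region meets $\partial\Sigma$. Every nonconfining dividing set is basic for some quadrangulation \cite[sec. 2.2]{M}.

Write $M(X,Y)$ for $\Sigma\times[0,1]$ with $X$ on the bottom, $Y$ on the top, and vertical sutures over the vertices. After rounding corners, a suture runs from each $x\in F$ on the top to a neighbouring marked point $\rho(x)$ on the bottom. We extend $\rho$ to a fractional twist supported in a collar of $\partial\Sigma$. Then $M(X,Y)$ is diffeomorphic to $\Sigma\times[0,1]$ with $\rho^{-1}X$ on the bottom and $Y$ on the top, joined by $F\times[0,1]$.

As in \cite{HT}, the objects of $\Cat(\Sigma,F)$ are actual dividing sets, fixed near $\partial\Sigma$. The $\Z_2$-vector space $\Cat(X,Y)$ has as basis the isotopy classes of tight contact structures on $M(X,Y)$. Composition, written from right to left, is stacking, with overtwisted structures set to zero. The same definition applies to closed surfaces.

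\subsection{Generators and relations}

A \emph{hexagon}, i.e. a disc with six marked points, has three dividing sets $\eta_j$, $j\in\Z_3$, consisting of three parallel arcs. We number them so that a bypass attached from above, along the arc crossing $\eta_j$ three times, produces $\eta_{j+1}$. An embedded hexagon $U\subset\Int\Sigma$, with a fixed dividing set outside it, gives three bypass morphisms. These form a \emph{bypass triangle}, and the composite of any two consecutive ones is zero.

Suppose half of an arc of attachment cobounds a bigon with the dividing set. Then attaching a bypass from one side creates a contractible curve. From the other side the bypass is \emph{trivial}: it is the trace of an isotopy supported in a disc. So the third object in the triangle of a trivial bypass is overtwisted.

We use the following presentation, in which the relations are due to Bin Tian. See \cite[sec. 2.2]{HT}, where traces of isotopies are called weak identity morphisms, and also \cite{BHH}.

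\begin{thm}
\label{thm:presentation}
Every contact structure on $M(X,Y)$ is a composite of bypasses and traces of isotopies of dividing sets. Two composites giving the same contact structure are related by the following moves:
\begin{enumerate}
\item composing and deforming isotopies, and carrying a bypass through an isotopy;
\item reordering two bypasses supported in disjoint hexagons;
\item exchanging a trivial bypass for the corresponding isotopy.
\end{enumerate}
\end{thm}

\subsection{Cutting along discs}

We need a special case of Honda's gluing theorem \cite[sec. 3]{H02}.

\begin{thm}
\label{thm:gluing}
Cut a contact handlebody with convex boundary along disjoint convex discs, whose Legendrian boundaries all meet the sutures. If the pieces are tight, and every bypass in them along one of the discs is trivial, then the handlebody is tight.
\end{thm}

The second hypothesis follows from the first when each disc has at most two dividing arcs. This gives the next lemma, whose proof is that of \cite[secs. 2.5--2.7]{M}.

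\begin{lem}
\label{lem:labels}
Suppose a sutured handlebody is cut into balls by discs, each meeting the sutures in two or four points. Its tight contact structures correspond bijectively to the choices of a tight dividing set on each disc for which every ball has connected dividing set.
\end{lem}

\begin{proof}
Making the discs convex in a tight structure produces such a choice, and the choice determines the structure on each ball. Every such choice gives a tight structure by theorem \ref{thm:gluing}. Different choices have different relative Euler classes.
\end{proof}

\section{The strand algebra and its bimodules}
\label{sec:algebra}

\subsection{Tangles}

A \emph{tangle} $T:\Sigma'\to\Sigma$ between marked surfaces is an orientation-preserving embedding $\Sigma'\subset\Int\Sigma$, together with a dividing set on the complement ending at the marked points. We consider tangles up to isotopy, and compose them by taking unions. A dividing set is a tangle from the empty surface. A subsurface touching $\partial\Sigma$ is understood to be pushed slightly inwards; in particular, a diffeomorphism of marked surfaces is an invertible tangle.

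Choose a quadrangulation of each surface that occurs, and write $\A(\Sigma)$ for its strand algebra. A tangle makes $\Sigma\times[0,1]$ a bordered sutured manifold, with bordered boundary $\Sigma\times\{0\}\sqcup\Sigma'\times\{1\}$ and sutures $T\times\{1\}\cup F\times[0,1]$. Let $B_T$ be Zarev's bimodule $\widehat{BSDA}_M$ of this manifold, with left action by $\A(\Sigma)$ and right action by $\A(\Sigma')$. Orientations are chosen as in \cite[sec. 5]{M}. All tensor products and morphisms are derived.

The algebra is graded by a group $\Gr(\ZZ)$, and $B_T$ by a set on which the two grading groups act. A morphism is \emph{homogeneous} if it preserves gradings under some isomorphism of grading sets. The notation $\Hom$ includes all morphisms, homogeneous or not.

\begin{thm}[Zarev]
\label{thm:zarev}
The bimodule $B_T$ is well defined up to homogeneous isomorphism. Moreover:
\begin{enumerate}
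\item there are homogeneous isomorphisms $B_{TS}\cong B_T\otimes B_S$ and, when the same quadrangulation is used on both sides, $B_{\mathrm{id}}\cong\A(\Sigma)$;
\item there is a homogeneous isomorphism $B_{\Gamma_s}\cong\A(\ZZ)I(s)$, the latter being graded by $\Gr(\ZZ)$;
\item $\Hom(B_X,B_Y)\cong SFH(-M(X,Y))$ as vector spaces.
\end{enumerate}
\end{thm}

Part (i) is \cite[thms. 1, 2]{Z09}, and (ii) is from \cite[sec. 6]{Z10}. Part (iii) is the morphism pairing theorem of \cite{Z10}, stated as \cite[thm. 2.9]{AL}. None of these isomorphisms is assumed canonical. By (i), changing a quadrangulation amounts to tensoring with an invertible bimodule.

Put $d(X,Y)=\dim\Hom(B_X,B_Y)$. We compute it using results of Juh\'asz \cite{J06,J10}. For a sutured handlebody, $SFH$ has dimension $1$ if it is a product, and vanishes if it is not taut. It is unchanged by cutting along a disc meeting the sutures twice. For a solid torus with $2n$ essential sutures, each meeting a meridian $p\geq1$ times, it has dimension $2^{n-1}p$. In particular, if $\Gamma$ is overtwisted then $d(\Gamma,\Gamma)=0$, so $B_\Gamma=0$.

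\subsection{The hexagon}

The ball $M(\eta_j,\eta_k)$ has connected sutures exactly when $k=j$ or $j+1$. So there is a unique nonzero morphism $f_j:B_{\eta_j}\to B_{\eta_{j+1}}$, and it is homogeneous. The following is a form of the triangle of \cite{EVZ}.

\begin{lem}
\label{lem:hexagon}
The morphisms $f_0,f_1,f_2$ form a distinguished triangle.
\end{lem}

\begin{proof}
Use a quadrangulation for which $\eta_0,\eta_1$ are basic. Since $d(\eta_0,\eta_2)=0$, the map $f_1$ extends to a map from the cone of $f_0$ to $B_{\eta_2}$. On both of these objects, $\Hom(B_{\Gamma_s},-)$ vanishes unless $\Gamma_s=\eta_1$. In that case it is spanned by the canonical map to the cone and by $f_1$, respectively. So the extension is a quasi-isomorphism. The third map of the resulting triangle is nonzero, since $d(\eta_1,\eta_0)=0$ prevents $f_0$ from splitting. Hence it is $f_2$.
\end{proof}

\begin{lem}
\label{lem:rank}
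Let $\Sigma$ be a union of discs, and let $B_Y\to B_{Y'}\to B_{Y''}$ be part of a distinguished triangle. If $d(X,Y)=d(X,Y')=1$, then $\Hom(B_X,B_Y)\to\Hom(B_X,B_{Y'})$ is an isomorphism.
\end{lem}

\begin{proof}
Otherwise it is zero, and $d(X,Y'')=2$. But $SFH$ of a union of balls has dimension at most $1$.
\end{proof}

\subsection{Rigidity}

The degree of a strand diagram $a$ consists of its homological grading $[a]$, a combination of the steps of $\ZZ$, and its Maslov grading $\iota(a)=\mathrm{inv}(a)-m(S,[a])$. Here $S$ is the set of starting places, and $m$ denotes average multiplicity \cite[sec. 3.4]{M}. The diagrams with $[a]=0$ are the $I(s)$; the others span a nilpotent ideal $\A_+$.

\begin{lem}
\label{lem:rigid_module}
If $\gamma$ is nonconfining, the only homogeneous automorphism of $B_\gamma$ is the identity.
\end{lem}

\begin{proof}
After changing quadrangulation, $B_\gamma=\A I(s)$. An automorphism is a unit of $I(s)H(\A)I(s)$, so it contains $I(s)$ as a term. If homogeneous, it equals $I(s)$.
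\end{proof}

For pointed matched circles the next lemma is in \cite[sec. 4]{HL}. We need it for all arc diagrams.

\begin{lem}
\label{lem:rigid_identity}
The only homogeneous automorphism of the bimodule $\A=\A(\ZZ)$ is the identity.
\end{lem}

\begin{proof}
Let $\BAR(s,t,h)$ be the summand of the reduced bar complex spanned by composable words $a_1|\cdots|a_n$ in $\A_+$, from $s$ to $t$, with $\sum[a_j]=h$. Such a word has Maslov degree
\begin{equation}
\label{eqn:degree}
n+\sum_j\iota(a_j)+\sum_{j<k}m(\partial[a_j],[a_k]).
\end{equation}
We claim that, for $h\neq0$, the homologies of $\BAR(s,t,h)$ and of the summand $I(s)\A_hI(t)$ have no Maslov degree in common.

By \cite[thm. 9]{LOT15}, as adapted in \cite[sec. 3.5]{M}, the second homology vanishes unless $h$ has multiplicities $0$ and $1$, and it is then represented by crossingless diagrams. These have negative Maslov degree. It remains to show that for such $h$ the bar homology lies in positive degrees.

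Embed $\ZZ$ in a pointed matched circle as in \cite[sec. 3.5]{M}. This does not change $\BAR(s,t,h)$, so we may assume $\ZZ$ is a pointed matched circle. Call a word \emph{simple} if each letter has exactly one moving strand. In a simple word, each $\iota(a_j)$ is $-\frac12$. The last sum in (\ref{eqn:degree}) has a term $\pm\frac12$ for each pair of abutting strands, and there are at most $n-1$ such pairs. So simple words have degree at least $\frac12$.

Let $\varphi$ be a cocycle in the dual of $\BAR(s,t,h)$, supported in degrees $\leq0$. It is an $A_\infty$-morphism between the one-dimensional modules at $s$ and $t$. Every algebra element appearing in the structure map of $\widehat{CFDD}(\mathbb{I})$ has one moving strand \cite[thm. 1]{LOT14}. Hence the box tensor product of $\varphi$ with the identity of this bimodule evaluates $\varphi$ only on simple words, and is zero. As $\widehat{CFDD}(\mathbb{I})$ is quasi-invertible \cite{LOT15}, $\varphi$ is a coboundary. This proves the claim.

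Now represent a homogeneous automorphism by a Hochschild cocycle $\theta=(\theta_n:\A_+^{\otimes n}\to\A)$, relative to the idempotents. Invertibility forces $\theta_0(I(s))$ to contain $I(s)$. So $\theta$ preserves degrees, and $\theta-1$ vanishes on the empty words. Suppose $\theta-1$ vanishes on all words for which the total multiplicity of $h$ is less than $L$. For $h$ of total multiplicity $L$, it then restricts to a degree-preserving chain map $\BAR(s,t,h)\to I(s)\A_hI(t)$. By the claim this map is null-homotopic, so subtracting a coboundary increases $L$. The successive homotopies are supported on words of increasing total multiplicity, so their sum is defined. Thus $\theta-1$ is a coboundary.
\end{proof}

\begin{defn}
A \emph{cap} is a tangle in a collar which joins two adjacent marked points of the inner surface, on a circle with at least four marked points, and continues the other points outwards. A \emph{capping tangle} is a composite of caps and diffeomorphisms.
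\end{defn}

\begin{lem}
\label{lem:rigid_caps}
If $T$ is a capping tangle, every homogeneous automorphism $\theta$ of $B_T$ induces the identity on $B_T\otimes B_\gamma$, for every dividing set $\gamma$.
\end{lem}

\begin{proof}
We induct on the number of caps. If there are none, $B_T$ is invertible and lemma \ref{lem:rigid_identity} applies. Otherwise write $T=T_1c$, where $c$ joins the first two of three consecutive marked points $x_1,x_2,x_3$. Let $u$ be the collar tangle creating an arc joining $x_2$ to $x_3$. Then $cu$ is the identity, so $Tu=T_1$.

Consider the bypass triangle of $\gamma$ along an arc near the boundary which meets the strands at $x_1,x_2,x_3$. One of the other two dividing sets has a small arc joining $x_1$ to $x_2$, so $T$ makes it overtwisted. The other has the form $u\gamma'$. By lemma \ref{lem:hexagon}, there is a morphism between $B_\gamma$ and $B_u\otimes B_{\gamma'}$ which $B_T\otimes-$ turns into an isomorphism. This isomorphism commutes with the action of $\theta$. On $B_T\otimes B_u\otimes B_{\gamma'}$, the map $\theta$ acts through a homogeneous automorphism of $B_T\otimes B_u\cong B_{T_1}$, hence trivially by induction.
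\end{proof}

\section{The functor}
\label{sec:functor}

We want $\Phi(\Gamma)\cong B_\Gamma$. When $\Gamma$ is confining, lemma \ref{lem:rigid_module} does not apply, and we must make this module canonical in another way. We do so by writing $\Gamma$ as a capping of a nonconfining dividing set.

\subsection{Presentations}

A \emph{presentation} is a pair $(T,\gamma)$, where $T:N\to\Sigma$ is a capping tangle and $\gamma$ is nonconfining on $N$. Put $V(T,\gamma)=B_T\otimes B_\gamma$.

Let $(T',\gamma')$ be another presentation, and $S:N'\to N$ a tangle with $TS=T'$ and $S\gamma'=\gamma$. Choosing homogeneous isomorphisms $B_{T'}\cong B_T\otimes B_S$ and $B_S\otimes B_{\gamma'}\cong B_\gamma$ gives an isomorphism
\[
r_S:V(T',\gamma')\To B_T\otimes B_S\otimes B_{\gamma'}\To V(T,\gamma).
\]
Next let $\beta:\gamma\to\gamma^+$ be a bypass between nonconfining dividing sets on $N$. It is the image of $\eta_0\to\eta_1$ under a tangle $R$ from the hexagon. Choosing homogeneous isomorphisms gives
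\[
b_\beta:B_\gamma\cong B_R\otimes B_{\eta_0}\xrightarrow{1\otimes f_0}B_R\otimes B_{\eta_1}\cong B_{\gamma^+}.
\]

\begin{lem}
\label{lem:coherence}
The maps $r_S$ and $b_\beta$ are independent of all choices, and $r_{SS'}=r_Sr_{S'}$. If $\beta$ and $S\beta$ are both bypasses between nonconfining dividing sets, then the unique homogeneous identifications carry $1_{B_S}\otimes b_\beta$ to $b_{S\beta}$. In particular the maps $1\otimes b_\beta$ commute with the maps $r_S$.
\end{lem}

\begin{proof}
The first choice in $r_S$ is immaterial by lemma \ref{lem:rigid_caps}. The second, and both choices in $b_\beta$, are unique by lemma \ref{lem:rigid_module}. Replacing $B_S$ or $B_R$ by a homogeneously isomorphic bimodule changes nothing, by functoriality of $\otimes$. Nor does reparametrising the hexagon, since $f_0$ is the only nonzero morphism. Now use $B_S\otimes B_{S'}$ as a model for $B_{SS'}$, and $B_S\otimes B_R$ as a model for $B_{SR}$.
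\end{proof}

\subsection{From dividing sets to modules}

Set $\Phi(\Gamma)=0$ when $\Gamma$ is overtwisted. For the rest of this subsection $\Gamma$ is tight.

\begin{defn}
A \emph{core} $N\subset\Sigma$ is obtained by removing disjoint half-discs, one along each arc of $\partial\Sigma\setminus F$. It is \emph{adapted} to $\Gamma$ if its frontier is transverse to $\Gamma$, and every component of $\Sigma\setminus\Gamma$ has a point outside $N$.
\end{defn}

If $N$ is adapted then $\Gamma\cap N$ is nonconfining. In each half-disc, $\Gamma$ consists of arcs with both ends on $N$, so the rest of $\Gamma$ is a capping tangle. Write $V(\Gamma,N)\cong B_\Gamma$ for the module of this presentation. For adapted cores $N'\subset\Int N$, with interior taken relative to $\Sigma$, the part of $\Gamma$ between them gives an isomorphism $r:V(\Gamma,N')\to V(\Gamma,N)$. These isomorphisms are transitive by lemma \ref{lem:coherence}.

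Fix a spine $K$ of $\Sigma$ with $K\cap\partial\Sigma=F$, whose regular neighbourhoods are cores. We take $K$ to consist of a graph together with one closed disc in the interior of each component. Let $G$ be the identity component of the group of diffeomorphisms supported in $\Int\Sigma$; it is simply connected \cite{ES}. No complementary region of a tight dividing set lies in a disc, so none lies in $gK$, for $g\in G$. Hence $gK$ has arbitrarily small neighbourhoods which are cores adapted to any given finite set of tight dividing sets.

The open sets $O_N=\{g\in G:gK\subset\Int N\}$, for $N$ adapted to $\Gamma$, therefore cover $G$. For $g\in O_N\cap O_{N'}$, identify $V(\Gamma,N)$ with $V(\Gamma,N')$ through a smaller adapted core around $gK$. Any two such smaller cores contain a third. So the identification is well defined, is locally constant in $g$, and satisfies the cocycle condition. We obtain a local system on $G$, which must be trivial. That is, there is an object $\Phi(\Gamma)$, with isomorphisms
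\[
\phi_{N,g}:\Phi(\Gamma)\To V(\Gamma,N)\qquad(g\in O_N)
\]
which are constant along paths in $O_N$ and commute with the maps $r$.

\subsection{From contact structures to morphisms}

We first treat isotopies. An element $k\in G$ restricts to a diffeomorphism $N\to kN$, and so gives $r_k:V(\Gamma,N)\to V(k\Gamma,kN)$. The map
\[
k_*=\phi_{kN,kg}^{-1}\,r_k\,\phi_{N,g}:\Phi(\Gamma)\To\Phi(k\Gamma)
\]
is unchanged by shrinking $N$ and is locally constant in $g$. So it depends only on $k$, and $(kk')_*=k_*k'_*$.

\begin{lem}
\label{lem:isotopy}
If $k_t$ is a path in $G$ from the identity, and each $k_t$ preserves $\Gamma$, then $(k_t)_*=1$.
\end{lem}

\begin{proof}
By multiplicativity it suffices to treat small $t$. Choose adapted cores $N\subset\Int N^+$ and $g\in O_N$. For small $t$ we have $k_tN\subset\Int N^+$, the path $k_tg$ lies in $O_{N^+}$, and the tangle $N\to k_tN\to N^+$ is isotopic to $N\to N^+$. Now apply lemma \ref{lem:coherence}.
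\end{proof}

To an isotopy of dividing sets we assign $(k_1)_*$, where $k_t$ is an ambient extension. By lemma \ref{lem:isotopy}, this depends only on the isotopy up to deformation with fixed ends.

Now let $\beta:\Gamma\to\Gamma^+$ be a bypass between tight dividing sets, supported in a hexagon $U$. Choose $g\in G$ and a core $N$, adapted to both, with $gK\cup U\subset\Int N$. Define
\[
\Phi(\beta)=\phi_{N,g}^{-1}\,(1\otimes b_\beta)\,\phi_{N,g}.
\]

\begin{lem}
The morphism $\Phi(\beta)$ does not depend on $(N,g)$.
\end{lem}

\begin{proof}
It is unchanged by shrinking $N$ around $gK\cup U$, and by moving $g$ along a path in $O_N$. Let $U_0$ be the disc of $K$ in the component containing $U$. An isotopy supported in $\Int N\cap\Int\Sigma$ takes $gU_0$ to $U$, so we may assume that $g$ lies in $G_U=\{g:gU_0=U\}$. For such $g$ the value is independent of $N$, and it is constant on each path component of $G_U$.

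The set $G_U$ is a fibre of the fibration $g\mapsto gU_0$ from $G$ to the space of discs in that component of $\Sigma$. So its path components are permuted transitively by the diffeomorphisms $q$ which push $U$ around a loop. We can take the loop in $N$, and then $qg$ is joined to $g$ by a path in $O_N$.
\end{proof}

\begin{prop}
\label{prop:functor}
These assignments define a functor $\Phi:\Cat(\Sigma,F)\to\D(\ZZ)$, with $\Phi(\Gamma)\cong B_\Gamma$, which takes bypass triangles to distinguished triangles.
\end{prop}

\begin{proof}
Given finitely many disjoint discs in $\Int\Sigma$, we can choose $g$ so that $gK$ contains them. So any finite diagram of bypasses supported in these discs can be computed with one pair $(N,g)$, adapted to all its tight objects, and one capping tangle $T$. The image of a bypass triangle is then obtained by applying $B_T\otimes B_R\otimes-$ to the triangle of lemma \ref{lem:hexagon}. This description is also correct at overtwisted objects, where it gives zero. Hence the image is distinguished.

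We check the moves of theorem \ref{thm:presentation}. Move (i) follows from lemmas \ref{lem:coherence} and \ref{lem:isotopy}.

For move (ii), first work on a disjoint union of two hexagons. The maps $b$ form a square with corners $B_{\eta_i\sqcup\eta_j}$, for $i,j\in\{0,1\}$, and $d(\eta_0\sqcup\eta_0,\eta_i\sqcup\eta_j)=1$ at each corner. By lemma \ref{lem:rank} both composites are nonzero, so they are equal. Tensoring this square with the bimodule of the tangle from the two hexagons to $N$, and then with $B_T$, gives the required square by lemma \ref{lem:coherence}.

For move (iii), let $gK$ contain the disc supporting the trivial bypass $\beta$ and the corresponding isotopy. The third object of the triangle is overtwisted in $N$, so $b_\beta$ is a homogeneous isomorphism. The isotopy also induces $1_{B_T}$ tensored with a homogeneous isomorphism. The two agree by lemma \ref{lem:rigid_module}.

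Finally, an overtwisted contact structure has a convex horizontal surface through an overtwisted disc. By Giroux's criterion it factors through an overtwisted dividing set, and so maps to zero.
\end{proof}

Theorem \ref{thm:main}(i) now follows from theorem \ref{thm:zarev}(ii). We record one more property. A tangle acts on contact structures, by extending them invariantly in the $[0,1]$ direction.

\begin{lem}
\label{lem:cap_natural}
Let $c:\Sigma\to\Sigma^+$ be a cap. For a suitable spine of $\Sigma^+$, the functors $\Phi(c\,\cdot)$ and $B_c\otimes\Phi(\cdot)$ are isomorphic.
\end{lem}

\begin{proof}
Extend $K$ across the collar along the through strands of $c$, and extend elements of $G$ by the identity. A core $N$ adapted to $\Gamma$, with presentation $(T,\gamma)$, extends to a core $N^+$ with presentation $(cT,\gamma)$, provided $c\Gamma$ is tight. By lemma \ref{lem:rigid_caps}, the resulting isomorphism $V(c\Gamma,N^+)\cong B_c\otimes V(\Gamma,N)$ is independent of choices. Using $B_c\otimes B_T$ as a model for $B_{cT}$ shows that it commutes with the maps $r_S$ and $1\otimes b_\beta$, from which the functors were built. If $c\Gamma$ is overtwisted, both sides vanish.
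\end{proof}

\section{Beyond basic dividing sets}
\label{sec:range}

We now prove theorem \ref{thm:main}(ii). Fix $Y$, basic for $Q'$. Call $X$ \emph{small} if it meets each arc of $\rho Q'$ in one or three points. Write $t(X)=\dim\Cat(X,Y)$ and $d(X)=d(X,Y)$.

For each arc $A$ of $Q'$ there is a disc $D_A\subset M(X,Y)$ bounded by $A$ on the top, $\rho A$ on the bottom, and two side arcs missing the sutures. When $X$ is small, these discs satisfy the hypothesis of lemma \ref{lem:labels}.

Suppose $\partial D_A$ meets the sutures in $p_0$ on the top, and in $p_1,p_2,p_3$, in order, on the bottom. Following \cite{M}, call $D_A$ \emph{used} if its dividing arcs cut off $p_0$ and $p_2$, and \emph{unused} if they cut off $p_1$ and $p_3$. The subarc $\delta\subset\rho A$ from $p_1$ to $p_3$ determines consecutive bypasses
\[
X^-\xrightarrow{\alpha}X\xrightarrow{\beta}X^+ .
\]
Both $X^\pm$ meet $\rho A$ once, and meet the other arcs as $X$ does.

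\begin{lem}
\label{lem:short_exact}
Precomposition with $\beta$ is a bijection from the tight structures on $M(X^+,Y)$ to those on $M(X,Y)$ with $D_A$ used. Precomposition with $\alpha$ is a bijection from those with $D_A$ unused to the tight structures on $M(X^-,Y)$. Neither changes the dividing sets on the other discs. Hence the sequence
\[
0\To\Cat(X^+,Y)\xrightarrow{\beta^*}\Cat(X,Y)\xrightarrow{\alpha^*}\Cat(X^-,Y)\To0
\]
is exact.
\end{lem}

\begin{proof}
Replace $D_A$ by two parallel copies, on either side of the hexagon in which $X^-,X,X^+$ differ. Let $\nu$ be the ball between them. Apply lemma \ref{lem:labels} to all three manifolds, using this system of discs. The balls other than $\nu$ are the same in each case, so it suffices to compare $\nu$.

For $X$, four parallel sutures run along $\nu$. Its dividing set is connected exactly when the two ends are both used or both unused. For $X^\pm$, two sutures run along $\nu$, and one returns to each end. At each end exactly one choice avoids closing up the returning arc, and these choices give a connected dividing set. So exactly one pair of choices is allowed.

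If $D_A$ is used, the arc cutting off $p_2$ gives a bypass along $\delta$ inside $\nu$. Removing it leaves a tight ball, so the allowed pair for $X^+$ is (used, used). This proves the first assertion.

If both ends are unused, it follows that surgery along $\delta$ from inside disconnects the dividing set of the sphere $\partial\nu$. So the bypass attached from outside is trivial for $\nu$, and produces a tight ball. The allowed pair for $X^-$ is therefore (unused, unused), which proves the second assertion. Exactness follows since $\beta\alpha=0$.
\end{proof}

\begin{lem}
\label{lem:base}
If $X$ meets each arc of $\rho Q'$ once, then $\Phi:\Cat(X,Y)\to\Hom(\Phi X,\Phi Y)$ is an isomorphism.
\end{lem}

\begin{proof}
Each $D_A$ meets the sutures twice. The complementary balls all have connected sutures exactly when $\rho^{-1}X$ and $Y$ restrict to the two different tight dividing sets on every square. This happens for one isotopy class $X=Y^\vee$, and then $t(X)=d(X)=1$. Otherwise $t(X)=d(X)=0$. We must show that $\Phi$ does not kill the tight structure $\epsilon:Y^\vee\to Y$.

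By induction on the number of arcs met three times, every small $X$ satisfies $d(X)\leq t(X)$, since
\begin{equation}
\label{eqn:count}
d(X)\leq d(X^-)+d(X^+)\leq t(X^-)+t(X^+)=t(X).
\end{equation}
If $d(X)=t(X)$, then equality holds throughout (\ref{eqn:count}). In that case $d(X^-)=t(X^-)$, and $\Phi(\alpha)^*:\Hom(\Phi X,\Phi Y)\to\Hom(\Phi X^-,\Phi Y)$ is surjective.

Start from $X=Y$, drawn to meet each $\rho A$ three times. Then $d(Y)=t(Y)$ by \cite[cor. 1.2]{M}. The disc $D_A$ is the face $A\times[0,1]$, with its two side intersection points slid along the sutures down to $p_1$ and $p_3$. In the identity morphism this face has vertical dividing arcs, so every $D_A$ is unused.

Now pass from $X$ to $X^-$ for each arc in turn. By lemma \ref{lem:short_exact}, the composite of the bypasses $\alpha$ is tight. Its source meets each arc once, so this composite is $\epsilon$. Precomposition with $\Phi(\epsilon)$ is a composite of surjections, onto the nonzero space $\Hom(\Phi Y^\vee,\Phi Y)$. Hence $\Phi(\epsilon)\neq0$.
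\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(ii)]
Induct on the number of arcs met three times, starting from lemma \ref{lem:base}. The functor maps the sequence of lemma \ref{lem:short_exact} to
\[
\Hom(\Phi X^+,\Phi Y)\To\Hom(\Phi X,\Phi Y)\To\Hom(\Phi X^-,\Phi Y),
\]
and is an isomorphism on the outer terms. So the second map here is surjective. These three spaces form an exact triangle, so the first map is injective. The five lemma finishes the proof.
\end{proof}

The sharpness assertion of theorem \ref{thm:main} is part of proposition \ref{prop:not_full} below.

\section{The embedding problem}
\label{sec:embedding}

\subsection{Discs}

\begin{prop}
\label{prop:discs}
If $\Sigma$ is a union of discs, then $\Phi$ is fully faithful.
\end{prop}

\begin{proof}
Both $\Cat(X,Y)$ and $\Hom(\Phi X,\Phi Y)$ have dimension $1$ if every ball of $M(X,Y)$ has connected sutures, and $0$ otherwise. Write a tight $\xi:X\to Y$ as a composite of bypasses and isotopies. Every initial segment is tight, so $d(X,Y')=1$ for every intermediate object $Y'$. By lemma \ref{lem:rank}, each factor induces an isomorphism on $\Hom(\Phi X,-)$. Hence $\Phi(\xi)\neq0$.
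\end{proof}

This is the analogue for $\Phi$ of the theorem of Honda--Tian \cite{HT}.

\subsection{Failure of faithfulness}

\begin{lem}
\label{lem:obstruction}
Let $Y^-\xrightarrow{\alpha}Y\xrightarrow{\beta}Y^+$ be consecutive in a bypass triangle. If $h:X\to Y$ and $g:Y\to Z$ satisfy $\beta h=0$ and $g\alpha=0$, then every exact functor $\Psi$ kills $gh$.
\end{lem}

\begin{proof}
By exactness $\Psi(h)$ factors through $\Psi(\alpha)$, and $\Psi(g)\Psi(\alpha)=0$.
\end{proof}

\begin{prop}
\label{prop:not_faithful}
Let $\Sigma$ be a marked or closed surface containing a non-contractible simple closed curve. Then no exact functor on its contact category, or on the universal cover of that category, is faithful.
\end{prop}

\begin{proof}
Take a tight dividing set $Y$ containing four consecutive parallel closed curves $c_1,\dots,c_4$. Let $\delta_1$ run across $c_1,c_2,c_3$, and let $\delta_2$ be a disjoint arc running across $c_2,c_3,c_4$. Let $\alpha_j$ and $\beta_j$ be the bypasses into and out of $Y$ determined by $\delta_j$. Thus $\beta_j\alpha_j=0$.

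We claim that $\beta_1\alpha_2$ is invertible. Each of the two surgeries on $Y$ joins $c_2$ to $c_3$ by a U-turn. The direction in which it opens reverses if we attach from the other side. It also reverses if $c_2,c_3$ change from the last pair crossed by the arc to the first pair. So these two U-turns open in the same direction. Consequently, after either surgery, the other arc cobounds a bigon, and surgery along it creates no contractible curve. Reordering the two bypasses therefore makes both trivial, which proves the claim. Likewise $\beta_2\alpha_1$ is invertible.

Define contact structures
\[
e_1=\alpha_2(\beta_1\alpha_2)^{-1}\beta_1,\qquad e_2=\alpha_1(\beta_2\alpha_1)^{-1}\beta_2 .
\]
We have $\beta_je_j=\beta_j\neq0$ and $\beta_1e_2=\beta_2e_1=0$. So $1_Y,e_1,e_2$ are tight and distinct, and $e=1_Y+e_1+e_2$ is nonzero. Direct calculation gives $e^2=e$, $\beta_1e=0$ and $e\alpha_1=0$. By lemma \ref{lem:obstruction} with $g=h=e$, every exact functor kills $e$.

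The universal cover \cite{HT} separates morphisms according to their homotopy classes as plane fields. These classes form a groupoid, and $e_1,e_2$ are idempotent, so both are homotopic to $1_Y$. Hence the whole argument lifts.
\end{proof}

In sutured Floer homology, the relation $e=0$ is an instance of the bypass relation for $S^1$-invariant contact structures of Honda--Kazez--Mati\'c \cite{HKM}. The point here is that exactness alone forces it.

\subsection{Failure of fullness}

\begin{lem}
\label{lem:cutting}
A connected marked surface other than a disc can be cut along decomposing arcs into squares and one annulus with four marked points. Under the hypothesis of theorem \ref{thm:vanishing}(ii), it can instead be cut into squares and one pair of pants or once-punctured torus with six marked points.
\end{lem}

\begin{proof}
A nonseparating arc becomes a decomposing arc after sliding its ends. Cutting along such arcs takes a surface of genus $g$ with $b$ boundary circles to a planar surface with $g+b$ circles, and then reduces the number of circles one at a time. So we can reach an annulus, and also a pair of pants if $g+b\geq3$. In the remaining case of the second assertion, the surface is already a once-punctured torus. Finally, a boundary-parallel arc around three marked points cuts off a square and reduces the number of marked points on its circle by two.
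\end{proof}

\begin{prop}
\label{prop:not_full}
If some component of $\Sigma$ is not a disc, then $\Phi$ is not full. On the annulus with four marked points, this occurs for a basic $Y$ and an $X$ meeting each arc of $\rho Q'$ five times.
\end{prop}

\begin{proof}
On this annulus let $X$ and $Y$ each consist of two spanning arcs. Then $M(X,Y)$ is a solid torus with two sutures of integer slope, where the meridian has slope $0$ and the core of the annulus has slope $\infty$. A Dehn twist of $X$ changes the slope by $1$, so we can make it $+3$. Then $d(X,Y)=3$. After a change of longitude the slope is $-\frac32$, so there are exactly two tight contact structures \cite[thm. 2.3]{H00a}.

The dividing set $Y$ is basic for two quadrangulations by parallel spanning arcs, which cross $Y$ in opposite directions. Orient the two sutures in parallel. A meridian then has algebraic intersection $\pm6$ with them. For one of the two quadrangulations, the point on the top has the same sign as this total, so $X$ can be drawn to meet each $\rho A$ five times.

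For general $\Sigma$, cut one component as in lemma \ref{lem:cutting} and the others into squares. Choose $Y$ and $\rho^{-1}X$ to restrict to the example on the annulus, and to different tight dividing sets on each square. Discs meeting the sutures twice cut $M(X,Y)$ into the solid torus above and balls with connected sutures. So $d(X,Y)=3$, while $\dim\Cat(X,Y)\leq2$.
\end{proof}

Propositions \ref{prop:discs}, \ref{prop:not_faithful} and \ref{prop:not_full} prove theorem \ref{thm:embedding}, and complete the proof of theorem \ref{thm:main}.

\section{Vanishing of tight contact structures}
\label{sec:vanishing}

\subsection{The annulus}

\begin{proof}[Proof of theorem \ref{thm:vanishing}(i)]
By proposition \ref{prop:discs} we may assume $\Sigma$ is an annulus. Let $\xi:X\to Y$ be tight. The solid torus $M(X,Y)$ has $2n$ essential sutures, each meeting a meridian $p\geq1$ times, and $d(X,Y)=2^{n-1}p$. We induct on $|F|$ and then on $d(X,Y)$, for all choices of spine at once.

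We first note a reduction. Suppose $np\geq2$, and let $\delta$ be an arc of attachment along a meridian in minimal position. If $n\geq2$, the other two members of its bypass triangle have $2n-2$ sutures of the same slope. If $n=1$, they have two sutures, whose slopes are the Farey parents of the original slope, so their meridional intersection numbers add up to $p$ \cite[lem. 3.15]{H00a}. Either way, their dimensions are positive and add up to $d(X,Y)$. If $\delta$ lies in the top or bottom face, the exact triangle of $\Hom$ spaces is therefore a short exact sequence. If moreover $\xi$ contains a bypass along $\delta$, then $\Phi(\xi)$ is the image of $\Phi(\xi')$ under an injection, where $\xi'$ is obtained by removing the bypass. So $\Phi(\xi)\neq0$ by induction.

\emph{Case 1: $X$ or $Y$ has a boundary-parallel arc at a circle with at least four marked points.} Applying a cap to $\xi$ attaches a bypass along a horizontal arc in the side boundary, meeting three vertical sutures. An outermost boundary-parallel arc joins two adjacent vertical sutures. It forms a bigon with two such horizontal arcs, in mirror-image configurations, and for one of these the bypass is trivial. So $c\xi$ is tight for some cap $c$. By induction $\Phi(c\xi)\neq0$, and lemma \ref{lem:cap_natural} gives $\Phi(\xi)\neq0$.

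\emph{Case 2: $X$ and $Y$ consist of spanning arcs.} The sutures are transverse to the fibration of the boundary torus by curves parallel to the core of $\Sigma$. If $np\geq2$, a convex meridian disc has a boundary-parallel dividing arc, so $\xi$ contains a bypass along a meridional arc $\delta$. This arc misses some fibre, so it can be slid along the sutures into the bottom face. The reduction applies.

If $np=1$, choose a quadrangulation by parallel spanning arcs for which $Y$ is basic. With the sutures oriented in parallel, each $\partial D_A$ has algebraic intersection $\pm2$ with them, and the top contributes $\pm1$. So $X$ can be drawn to meet each $\rho A$ at most three times, and theorem \ref{thm:main}(ii) applies.

\emph{Case 3: neither of the above.} Then $|F|=4$, and at least one of $X,Y$ consists of two boundary-parallel arcs and some closed curves. So the sutures are parallel to the core. Tight structures on such a solid torus are $S^1$-invariant, and correspond to the tight dividing sets on a meridian disc \cite[sec. 5]{H00b}.

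If $n\geq2$, then $X$ or $Y$ has a closed curve, since the arcs account for at most two sutures. Take $\delta$ in that face, crossing this curve and ending on its two neighbours. Attaching a bypass along $\delta$ from outside joins two adjacent ends of the dividing set on the meridian disc. If this closes up a curve, then $\xi$ contains a bypass along $\delta$, and the reduction applies. If not, the composite of $\xi$ with the bypass is tight and has smaller $d$. Its image is nonzero by induction, so $\Phi(\xi)\neq0$.

If $n=1$, we show that $X$ and $Y$ are basic for a common quadrangulation, so that theorem \ref{thm:main}(ii) applies. If neither has spanning arcs, then neither has closed curves. Having the same Euler class, they are isotopic, and they are nonconfining. Otherwise one is spanning, and the other has exactly one closed curve and so is nonconfining. Take a quadrangulation for which the latter is basic. Its positive spine consists of a loop and a spanning arc, so it also has a spanning basic dividing set. Dehn twists preserve the dividing set with the closed curve, and act transitively on spanning dividing sets. This gives the required quadrangulation.
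\end{proof}

\subsection{A handlebody of genus two}

To apply lemma \ref{lem:obstruction} to a tight contact structure, we need a manifold which becomes overtwisted when a bypass is attached, although it contains no bypass along the same arc. Gluing such solid tori along discs is in the spirit of Honda's example of a Legendrian surgery which destroys tightness \cite{H02}.

\begin{lem}
\label{lem:solid_torus}
Let $W$ be a solid torus with meridian of slope $0$ and two sutures of slope $-2$. Let $\delta$ be an arc of attachment of slope $-\frac43$. There is a tight contact structure on $W$ which contains no bypass along $\delta$, and which becomes overtwisted when one is attached along $\delta$ from outside.
\end{lem}

\begin{proof}
By \cite[lem. 3.15]{H00a}, removing a bypass along $\delta$ changes the slope to $-\frac32$, and attaching one changes it to $-1$. Each layer is a basic slice whose sign is determined by $\delta$. The attached layer contains convex tori of every rational slope outside $(-2,-1)$, including $0$. So attaching it always gives an overtwisted structure.

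A tight structure containing the bypass is the union of the unique tight solid torus of slope $-1$, a basic slice from $-1$ to $-\frac32$, and the bypass layer. Since $-1$ and $-2$ are Farey neighbours, the two slices must have the same sign \cite[thm. 4.25]{H00a}. So at most one tight structure contains the bypass, while $W$ carries two.
\end{proof}

Let $D\subset\partial W$ be a hexagon around $\delta$, with Legendrian boundary. Glue two copies $W_1,W_2$ of this contact solid torus along $D$, matching the dividing sets and the arcs $\delta$. The result $H$ is a handlebody of genus two. The only nontrivial arc of attachment on $D$ is $\delta$, so $H$ is tight by theorem \ref{thm:gluing}.

\begin{prop}
\label{prop:example}
Let $P$ be a pair of pants or a once-punctured torus, with six marked points. Then $H$ can be written as a morphism of the contact category of $P$ which is killed by every exact functor.
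\end{prop}

\begin{proof}
The sutures in $\partial W_j\setminus D$ are three arcs, each joining opposite points of $\partial D$. Closed up through $D$, they have the three slopes $-1,-\frac32,-2$ of the bypass triangle. Let $\ell_j$ be the arc of slope $-1$, which is a longitudinal slope.

Choose bands $E_j\subset\partial W_j\setminus D$ of slope $-1$, with four disjoint feet on $\partial D$, and put $P=D\cup E_1\cup E_2$. Each $W_j$ is the product of the annulus $D\cup E_j$ with an interval. So $H$, enlarged by an invariant collar, is a product over a slight enlargement of $P$, with $W_1$ below $P$ and $W_2$ above it. We choose the bands so that $\partial P$, after an isotopy in the boundary, meets the sutures as required.

For the punctured torus, let $E_1$ be a neighbourhood of $\ell_1$. Let $E_2$ be a thin band running beside $\ell_2$ and crossing it once. The feet alternate around $\partial D$. The curve $\partial P$ meets the sutures four times along $\partial D$ and twice along $E_2$.

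For the pair of pants, choose a closed curve $\lambda_j\subset\partial W_j\setminus D$ of slope $-1$ which misses $\ell_j$ and crosses each of the other two arcs once. Of the six suture points on $\partial D$, some point $x$ lies on neither $\ell_1$ nor $\ell_2$. The suture through $x$ contains an arc $\sigma$ from $\lambda_1$ to $\lambda_2$. Let $E_j$ start next to $x$, follow $\sigma$ to $\lambda_j$, run around $\lambda_j$, and return along the other side of $\sigma$. Nest the two pairs of feet around $x$. Then $\partial P$ is isotopic to the boundary of a neighbourhood of $\lambda_1\cup\sigma\cup\lambda_2$, and each of its three components meets the sutures twice.

In either case, push $P\setminus D$ into the collar and extend it to the boundary, carrying out the isotopy of $\partial P$ in the collar. Legendrian realise its boundary, and perturb $P$ relative to $D$ to be convex. Cutting along $P$ expresses $H$ as a composite $gh$, where $h$ contains $W_1$ and $g$ contains $W_2$. Let $\alpha$ and $\beta$ be the bypasses into and out of the dividing set of $P$ determined by $\delta$. By lemma \ref{lem:solid_torus}, $\beta h$ and $g\alpha$ are overtwisted. Lemma \ref{lem:obstruction} now applies.
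\end{proof}

\begin{proof}[Proof of theorem \ref{thm:vanishing}(ii)]
By lemma \ref{lem:cutting}, $\Sigma$ is obtained by gluing edges of squares and of one surface $P$ as in proposition \ref{prop:example}. Extend $g$ and $h$ by identity morphisms of tight dividing sets on the squares, and glue the corresponding side faces. These faces are discs with two dividing arcs, so the extension of $gh$ is tight by theorem \ref{thm:gluing}. The extensions of $\beta h$ and $g\alpha$ are still overtwisted. By lemma \ref{lem:obstruction}, every exact functor kills the extension of $gh$.
\end{proof}

\end{document}
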